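\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\ku}{\Bbbk}
\newcommand{\I}{\mathbb I}
\newcommand{\G}{\mathbb G}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\toba}{\mathscr{B}}
\newcommand{\wtoba}{\widetilde{\mathscr{B}}}
\newcommand{\htoba}{\widehat{\mathscr{B}}}
\newcommand{\bq}{\mathfrak{q}}
\newcommand{\qti}{\widetilde{q}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\ot}{\otimes}
\newcommand{\adc}{\operatorname{ad}_c}
\newcommand{\co}{\operatorname{co}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rad}{\operatorname{rad}}
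\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\sA}[1]{\mathbf{A}_3(q|\{#1\})}
\newcommand{\vx}[1]{\overset{#1}{\circ}}
\newcommand{\ed}[1]{\,\overset{#1}{\rule[.5ex]{2em}{.4pt}}\,}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Pre-Nichols algebras and the module of relations]
{Finite GK-dimensional pre-Nichols algebras and the module of relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andruskiewitsch, Angiono, Campagnolo and Sanmarco studied the eminent
pre-Nichols algebra of a finite-dimensional Nichols algebra of diagonal type
with connected diagram by examining the defining relations one at a time. We
give a uniform proof of the resulting classification, which needs neither a
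presentation of the Nichols algebra nor a computer. The relations form a module
over the Drinfeld double, and the Lusztig isomorphisms reduce the problem to the
quantum Serre relations.

The proof shows that the list of exceptions has to be corrected in types
$\g(2,3)$ and $\g(3,3)$. It also covers Cartan type $D_\theta$ at $q=-1$, which
those authors left open.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the main result of the series \cite{ASa,ACS1,ACS2}, which
belongs to the classification of pointed Hopf algebras of finite
Gelfand--Kirillov dimension ($\GK$ for short). The ground field $\ku$ is
algebraically closed of characteristic zero.

The lifting method attaches to a pointed Hopf algebra a braided vector space $V$
and a graded braided Hopf algebra containing the Nichols algebra $\toba(V)$.
After taking graded duals, one has to decide when $\GK\toba(V)<\infty$, and then
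to find the pre-Nichols algebras of $V$ with finite $\GK$. Let $V$ be of diagonal
type, with matrix $\bq$. The first question is answered by Heckenberger's
classification \cite{H2} and the following statement. It was conjectured in
\cite{AAH}, is a hypothesis of \cite[Theorem 1.2]{ACS2}, and has since been
proved by Angiono and Garc\'ia Iglesias.

\begin{theorem}[\cite{AG}]\label{thm:AG}
If $\GK\toba_\bq<\infty$, then $\bq$ has a finite root system.
\end{theorem}

The second question starts with the search for an \emph{eminent} pre-Nichols
algebra, one of finite $\GK$ that projects onto all the others of finite $\GK$;
see \cite{AC} for the next stage. When $\dim\toba_\bq<\infty$, the natural
candidate is Angiono's distinguished pre-Nichols algebra $\wtoba_\bq$ \cite{An2}.
It is multigraded, with Hilbert series
\begin{equation}\label{eq:hilbert}
\mathcal H_{\wtoba_\bq}=\mathcal H_{\toba_\bq}
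\prod_{\alpha\in\fO_+^\bq}\big(1-t^{N_\alpha\alpha}\big)^{-1},
\end{equation}
where $\fO_+^\bq$ is the set of positive Cartan roots and
$N_\alpha=\ord\bq(\alpha,\alpha)$. We take this property as the definition of
$\wtoba_\bq$; existence and uniqueness will come out of the proof.

The exceptional diagrams are listed in Table \ref{tab}, each with a set of
degrees $\Sigma_\bq$. For any other diagram we put $\Sigma_\bq=\emptyset$. In the
terminology of \cite{AA}, the diagrams $d_n$ are of type $\g(2,3)$ and the $e_n$
are of type $\g(3,3)$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{lll}
\hline
Name & Diagram & $\Sigma_\bq$\\
\hline
$A_2$ & $\vx{\xi}\ed{\xi^2}\vx{\xi}$ & $1^22,\ 12^2$\\
$D_\theta$, $\theta\ge4$ & Cartan type, all labels $-1$
 & $2\varepsilon_1,\dots,2\varepsilon_{\theta-1}$\\
$\sA{1,2,3}$ & $\vx{-1}\ed{q}\vx{-1}\ed{q^{-1}}\vx{-1}$ & $13$\\
$\sA{2}$ & $\vx{q}\ed{q^{-1}}\vx{-1}\ed{q}\vx{q^{-1}}$ & $12^23$\\
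$d_1$ & $\vx{-1}\ed{\xi^2}\vx{\xi}\ed{\xi}\vx{-1}$
 & $13,\ 12^33,\ 1^22^33^2$\\
$d_2$ & $\vx{-1}\ed{\xi}\vx{-1}\ed{\xi}\vx{-1}$ & $1^22^33,\ 12^33^2$\\
$d_3$ & $\vx{\xi}\ed{\xi^2}\vx{-1}\ed{\xi^2}\vx{\xi}$, \ $\qti_{13}=\xi^2$
 & $1^23,\ 13^2$\\
$d_4$ & $\vx{-1}\ed{\xi^2}\vx{-\xi^2}\ed{\xi^2}\vx{-1}$
 & $1^22^33,\ 12^33^2$\\
$e_1$ & $\vx{\xi^2}\ed{\xi}\vx{\xi^2}\ed{\xi}\vx{\xi}\ed{\xi^2}\vx{-1}$
 & $12^23^34^2$\\
$e_2$ & $\vx{\xi^2}\ed{\xi}\vx{\xi^2}\ed{\xi}\vx{-1}\ed{\xi}\vx{-1}$
 & $12^23^34$\\
$e_3$ & $\vx{\xi^2}\ed{\xi}\vx{-1}\ed{\xi^2}\vx{-1}\ed{\xi^2}\vx{\xi}$,
 \ $\qti_{24}=\xi^2$ & $12^24$\\
$e_4$ & $\vx{-1}\ed{\xi^2}\vx{-1}\ed{\xi}\vx{\xi^2}\qquad\vx{-1}$,
 \ $\qti_{24}=\xi$ & $14$\\
\hline
\end{tabular}
\medskip
\caption{Here $\xi\in\G_3'$, and $q\ne\pm1$ is a root of unity. Vertices are
numbered from the left, and edges not drawn are given after the diagram. In type
$D_\theta$, $\alpha_k=\varepsilon_k-\varepsilon_{k+1}$ for $k<\theta$ and
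$\alpha_\theta=\varepsilon_{\theta-1}+\varepsilon_\theta$. For $D_4$ one also
takes the images under permutations of the three leaves, nine degrees in all.}
\label{tab}
\end{table}

\begin{theorem}\label{thm:main}
Suppose that $\dim\toba_\bq<\infty$, that the diagram of $\bq$ is connected, and
that it is not of Cartan type $A_\theta$ with $q=-1$. Then $\bq$ has an eminent
pre-Nichols algebra $\htoba_\bq$. It is a braided central extension of
$\toba_\bq$ by a $q$-polynomial algebra whose variables have degrees
$N_\alpha\alpha$, $\alpha\in\fO_+^\bq$, and $\gamma\in\Sigma_\bq$. Moreover:
\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item If the diagram is not in Table \ref{tab}, then $\wtoba_\bq$ is eminent.
\item For $\sA{2}$, $\sA{1,2,3}$ and $e_1,\dots,e_4$, the algebra $\htoba_\bq$ is
a braided central extension of $\wtoba_\bq$ by a polynomial algebra in one
variable.
\item For $A_2$ at $\xi\in\G_3'$ and for $d_2,d_3,d_4$, it is a braided central
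extension of $\wtoba_\bq$ by a $q$-polynomial algebra in two variables.
\item For $d_1$, $D_4$ and $D_\theta$ with $\theta\ge5$, the algebra $\wtoba_\bq$
is the quotient of $\htoba_\bq$ by $3$, $9$ and $\theta-1$ of the variables,
respectively.
\end{enumerate}
\end{theorem}

\begin{proof}
In rank one $\wtoba_\bq=T(V)$ and the claim is clear. Otherwise the first
assertion is Proposition \ref{prop:eminent}, and (i)--(iv) follow from
Proposition \ref{prop:distinguished}.
\end{proof}

Theorem \ref{thm:main} contains all of \cite[Theorem 1.2]{ACS2} except what is
said there about the seven diagrams $d_1,d_3,d_4,e_1,\dots,e_4$. For these,
with $\wtoba_\bq$ as in \eqref{eq:hilbert}, that statement is false: it declares
$\wtoba_\bq$ eminent for the last six, and it has two new variables instead of
three for $d_1$. Remark \ref{rem:check} locates the gap and gives
counterexamples that do not depend on our proof.

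The earlier proof runs through the $29$ families of relations of \cite{An1}. A
relation that does not vanish is shown to be primitive and is adjoined to the
diagram as a new vertex, and the enlarged diagram is then excluded. The
exceptional algebras are built separately, by computing PBW bases. We consider
all the relations together, as a module $Y$ over the Drinfeld double. Finite
$\GK$ singles out a quotient $\oY$ of $Y$. A reflection at a vertex $i$ changes
$\oY$ only through $x_i^{N_i}$ and the Serre relations at $i$, and a suitable
product of reflections makes all positive degrees negative. These two facts
determine $\oY$, and $\oY$ determines $\htoba_\bq$. None of the eminence results
of \cite{ASa,ACS1,ACS2} is used, and the classification enters only through the
necessary conditions in Lemma \ref{lem:facts}.

Several ingredients are borrowed. Adjoining a primitive relation as a vertex goes
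back to \cite{AS,An1}, and Lemma \ref{lem:rank2} reproves results on Serre
relations from \cite{ASa,ACS1}. Lusztig isomorphisms \cite{H3} were applied to
relations by Angiono \cite{An1}. The module $Y$ is the analogue of the relation
module of a group, with its Magnus--Fox embedding \cite{Fox}. Among recent works,
\cite{AHV} associates a Nichols algebra with a graded braided Hopf algebra, and
\cite{Conj} uses reflections and central extensions of finite-dimensional
pre-Nichols algebras.

\medbreak
Section \ref{sec:prelim} collects the notation and the results that we quote.
The module $\oY$ is computed in Section \ref{sec:relations}. In Section
\ref{sec:eminent} we construct $\htoba_\bq$ and compare it with $\wtoba_\bq$.

\section{Preliminaries}\label{sec:prelim}

Our general references for Nichols algebras and root systems are \cite{AA,HS}.

\subsection*{Notations}
Let $\I=\{1,\dots,\theta\}$ and let $(\alpha_i)_{i\in\I}$ be the standard basis
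of $\Z^\I$. The vector $\sum b_i\alpha_i$ is abbreviated
$1^{b_1}\cdots\theta^{b_\theta}$, and its height is $\sum b_i$. Vectors are
compared coordinatewise. We write $\G_N'$ for the set of roots of unity of order
$N$.

\subsection{Nichols algebras of diagonal type}
Let $V$ have basis $(x_i)_{i\in\I}$ and braiding
$x_i\ot x_j\mapsto q_{ij}x_j\ot x_i$, and write $\toba_\bq=T(V)/\Jc$. We view
$\bq=(q_{ij})$ as a bicharacter of $\Z^\I$ and set
\[
q_\alpha=\bq(\alpha,\alpha),\quad
\qti(\alpha,\beta)=\bq(\alpha,\beta)\bq(\beta,\alpha),\quad
\qti_{ij}=q_{ij}q_{ji},\quad N_i=\ord q_{ii}.
\]
The diagram has vertices labelled $q_{ii}$, and an edge labelled $\qti_{ij}$
whenever $\qti_{ij}\ne1$. All labels in our proofs are roots of unity, because
this is so when $\dim\toba_\bq<\infty$. For $j\ne i$ put
\[
m_{ij}=\min\{m\ge0:(m+1)_{q_{ii}}(1-q_{ii}^m\qti_{ij})=0\}.
\]
The reflection $s_i$ sends $\alpha_i$ to $-\alpha_i$ and $\alpha_j$ to
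$\alpha_j+m_{ij}\alpha_i$, and
$\rho_i\bq(\alpha,\beta)=\bq(s_i\alpha,s_i\beta)$. The vertex $i$ is
\emph{Cartan} if $\qti_{ij}=q_{ii}^{-m_{ij}}$ for all $j\ne i$; then $\rho_i$
does not change the diagram. If $q_{ii}=-1$, then $\rho_i$ inverts the edges at
$i$, multiplies the label of each neighbour $a$ by $-\qti_{ia}$, and multiplies
$\qti_{ab}$ by $\qti_{ia}\qti_{ib}$ for any two neighbours $a,b$.

We call $\gamma\in\Z^\I$ \emph{neutral} if $q_\gamma=1$ and
$\qti(\gamma,\alpha_k)=1$ for all $k$. The neutral vectors form a subgroup. If
$\dim\toba_\bq<\infty$, then no $\alpha_k$ is neutral, and $i$ is Cartan if and
only if $N_i\alpha_i$ is neutral. Accordingly, a root $\alpha$ is Cartan if and
only if $N_\alpha\alpha$ is neutral.

\subsection{Diagrams with finite root system}
For brevity we call such diagrams \emph{finite}. The facts below are due to
Heckenberger. See \cite{H1} and \cite[Proposition 8]{H2} for (a)--(c),
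\cite[Lemma 7 (vii), (i), (ii)]{H2} for (d)--(f), and
\cite[Lemmas 9--11, 14]{H2} for (g).

\begin{lemma}\label{lem:facts}
Let $D$ be a finite diagram.
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item Subdiagrams and reflections of $D$ are finite. If $i,j$ are non-adjacent
neighbours of $k$, then $\alpha_i+\alpha_j+\alpha_k$ is a root, and the diagram
formed by this root and the $\alpha_l$, $l\ne i,j$, is finite. We call it the
\emph{folding} of $D$ at $i,j$.
\item A vertex labelled $1$ is isolated. If $D$ is connected of rank at least
two, then $q_\alpha\ne1$ for every root $\alpha$.
\item If $D$ is of Cartan type, then its Cartan matrix is of finite type.
\item Let $D$ be a chain of three vertices with middle label $s\ne-1$. If
neither edge is $s^{-1}$, then the edges are $s^{-2}$ and $-s$.
\item Let $D$ be a chain of three vertices with middle label $s$, not of Cartan
type and with no vertex labelled $-1$. Then $\ord s\in\{6,9\}$, both edges lie in
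$\{s^{-1},s^{-2}\}$, and one end has a label of order $6$ or $9$ that is inverse
to its edge.
\item Let $D$ be a triangle. Then the product of the edges is $1$, and some
vertex is labelled $-1$. If $j$ is the only such vertex, then
$q_{aa}\qti_{aj}=1$ for both $a\ne j$.
\item $D$ has no cycle of length four, with or without chords. If $D$ is a star
with three leaves and centre $s\ne-1$, then at least two edges are $s^{-1}$.\qed
\end{enumerate}
\end{lemma}

Let $s^2\ne1$ and $\epsilon=\pm1$. By (c), since the off-diagonal Cartan entries
are $2-\ord s$ and $2-\ord(\epsilon s)$,
\begin{equation}\label{eq:twins}
\vx{s}\ed{s^2}\vx{\epsilon s}\quad\text{is finite only if $\epsilon=1$ and
$s\in\G_3'$.}
\end{equation}

For $\lambda\in\Z^\I$, let $\bq^\lambda$ be the matrix of the bicharacter on the
family $\lambda,\alpha_1,\dots,\alpha_\theta$. Its new vertex is called $0$. We
say that $\lambda$ is \emph{admissible} if $\bq^\lambda$ is finite. If $\bq$ is
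finite and $q_\lambda=1$, then by (b) $\lambda$ is admissible if and only if it
is neutral.

\subsection{Pre-Nichols algebras and extensions}\label{subsec:pre}
A pre-Nichols algebra is a quotient $R$ of $T(V)$ by an $\N_0$-graded braided
Hopf ideal $I\subseteq\Jc$. We do not assume that $I$ is $\Z^\I$-graded. However,
since the braiding descends to $R$, the ideal $I$ is stable under the operators
that multiply degree $\lambda$ by $\bq(\alpha_i,\lambda)$ or by
$\bq(\lambda,\alpha_i)$. Hence $R$ is graded by $\Z^\I/\rad\bq$, where $\rad\bq$
is the two-sided radical of $\bq$, and is a Hopf algebra in the braided category
of spaces so graded. As $\rad\bq$ consists of neutral vectors, we may speak of
neutral degrees in $R$.

Let $\pi:R\to\toba_\bq$ be the projection and
$Z_R=\{z:(\id\ot\pi)\Delta(z)=z\ot1\}$. This subalgebra is stable under the
braided adjoint action $\adc$, and $\Delta(Z_R)\subseteq R\ot Z_R$. By
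\cite[Proposition 3.6]{A+}, a connected braided Hopf algebra is free over each
one-sided coideal subalgebra, and these subalgebras correspond bijectively to the
quotient module coalgebras by taking coinvariants. In particular
$\ker\pi=Z_R^+R\simeq Z_R^+\ot_{Z_R}R$, so
\begin{equation}\label{eq:free}
\mathcal H_R=\mathcal H_{Z_R}\mathcal H_{\toba_\bq},\qquad
Y_R:=\ker\pi/(\ker\pi)V\simeq Z_R^+/(Z_R^+)^2 .
\end{equation}
We denote by $x_k\ot\partial_k^L(y)$ and $\partial_k^R(y)\ot x_k$ the components
of $\Delta(y)$ in $x_k\ot R$ and $R\ot x_k$. The graded dual of $\toba_\bq$ is
generated in degree one, so the $\partial^L_k$ determine the left coaction
$(\pi\ot\id)\Delta$.

\subsection{The Drinfeld double}\label{subsec:double}
Assume that $\dim\toba_\bq<\infty$. We recall some facts from \cite{H3}; see also
\cite[\S2]{An2}. The double $\fu_\bq$ has generators $E_i,F_i$ and commuting
invertible generators $K_i,K_i'$, with
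\[
E_iF_j-F_jE_i=\delta_{ij}(K_i-K_i').
\]
It has a triangular decomposition whose positive part is $\toba_\bq$, with
$E_i=x_i$. By a \emph{graded module} we mean a finite-dimensional
$\Z^\I$-graded $\fu_\bq$-module in which $K_i$ and $K_i'$ act in degree $\lambda$
by $\bq(\alpha_i,\lambda)$ and $\bq(\lambda,\alpha_i)^{-1}$. Thus $E_i$ and $F_j$
commute on vectors of neutral degree.

A homogeneous vector is \emph{singular} if all the $F_j$ kill it. The Verma
module $M(\lambda)$ is free over $\toba_\bq$ on a singular vector $v_\lambda$ of
degree $\lambda$. Its simple quotients $L(\lambda)$ exhaust the simple graded
modules. They remain simple as ungraded modules, and as such they determine
$\lambda$ modulo $\rad\bq$. Up to a non-zero scalar,
\begin{equation}\label{eq:sl2}
F_iE_i^{a+1}v_\lambda=(a+1)_{q_{ii}}
\big(1-q_{ii}^a\qti(\alpha_i,\lambda)\big)E_i^av_\lambda .
\end{equation}

The \emph{Lusztig isomorphism} is an algebra isomorphism
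$T_i:\fu_{\rho_i\bq}\to\fu_\bq$. It acts on the $K_j$ and $K_j'$ through $s_i$,
and it exchanges $E_i$ and $F_i$ up to invertible monomials in $K_i,K_i'$. For
$j\ne i$ it sends $E_j$ to a polynomial in $E_i,E_j$ of degree $s_i\alpha_j$, and
$F_j$ to a polynomial in $F_i,F_j$ of degree $-s_i\alpha_j$. Its inverse has the
same form. Pulling back along $T_i$ and applying $s_i$ to the degrees gives an
equivalence $T_i^*$ from graded $\fu_\bq$-modules to graded
$\fu_{\rho_i\bq}$-modules.

\section{The module of relations and finite GK-dimensional pre-Nichols algebras}
\label{sec:relations}

From now on $\bq$ is as in Theorem \ref{thm:main} and $\theta\ge2$. Reflections
preserve these conditions. Put $Y=Y_\bq=\Jc/\Jc V$. Since
$T(V)^+/\Jc V=\bigoplus_j\toba_\bq\ot x_j$, there is an exact sequence
\begin{equation}\label{eq:fox}
0\longrightarrow Y\longrightarrow\bigoplus_{j\in\I}M(\alpha_j)
\longrightarrow M(0),\qquad v_{\alpha_j}\mapsto E_jv_0 .
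\end{equation}
The vectors $E_jv_0$ are singular, so $Y$ is a graded module. The $E_k$ act by
left multiplication. Commuting $F_k$ through a word gives
\begin{equation}\label{eq:F}
F_k[y]=[K_k'\partial_k^L(y)-\partial_k^R(y)],\qquad y\in\Jc.
\end{equation}
Hence $Y_R=\Jc/(I+\Jc V)$ is a quotient module of $Y$ for each pre-Nichols
algebra $R=T(V)/I$.

Call a finite-dimensional module \emph{admissible} if its composition factors are
of the form $L(\lambda)$ with $\lambda$ admissible. This class is closed under
submodules, quotients and direct sums, so every finite-dimensional module $M$ has
a largest admissible quotient $\overline M$. If $M$ is graded, so is
$\overline M$, because the kernel is stable under the torus that defines the
grading. Note that \emph{a non-zero singular vector of an admissible graded
module has admissible degree}.

\begin{theorem}\label{thm:Y}
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
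\item If $R$ is a pre-Nichols algebra with $\GK R<\infty$, then $Y_R$ is a
quotient of $\oY$.
\item $\oY$ has a basis of homogeneous elements whose degrees are the
$N_\alpha\alpha$, $\alpha\in\fO^\bq_+$, and the $\gamma\in\Sigma_\bq$. All these
degrees are neutral.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of {\rm(a)}]
Filter $R$ by the powers of the Hopf ideal $\fa=\ker\pi$. The braided Hopf
algebra $\gr R$ has the Hilbert series of $R$, so it has finite $\GK$, and its
component of degree zero is $\toba_\bq$. Therefore $\gr R=G\#\toba_\bq$, where
$G$ is a graded Hopf algebra in the category of Yetter--Drinfeld modules over
$\toba_\bq$, generated by $G^1=(\fa/\fa^2)^{\co\toba_\bq}$.

By the fundamental theorem of Hopf modules, $G^1\to\fa/\fa V=Y_R$ is bijective.
This map turns $\adc x_k$ into $E_k$. By \eqref{eq:F} it turns
$K_k'\partial^L_k$ into $F_k$, as $\partial_k^R$ vanishes on $G^1$. Thus
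submodules of $Y_R$ are Yetter--Drinfeld submodules of $G^1$.

Let $L(\lambda)$ be a composition factor of $Y_R$. Then
$\toba(L(\lambda))\#\toba_\bq$ is a subquotient of $\gr R$. It is generated by
$V$ and $v_\lambda$, and $v_\lambda$ is primitive because its
$\toba_\bq$-coaction is trivial. So it is a pre-Nichols algebra of $\bq^\lambda$
with finite $\GK$, and $\lambda$ is admissible by Theorem \ref{thm:AG}.
\end{proof}

The rest of the section proves (b).

\subsection{Reflecting the relations}
The \emph{elementary relations at $i$} are $x_i^{N_i}$ and the Serre relations
\[
r_{ij}=(\adc x_i)^{m_{ij}+1}x_j\qquad\text{for those $j\ne i$ with }
m_{ij}<N_i-1 .
\]
They are primitive in $T(V)$ \cite[Lemma A.1]{AS}, so their classes in $Y$ are
singular. Let $Y^{(i)}$ be the quotient of $Y$ by the submodule that they
generate.

\begin{lemma}\label{lem:reflection}
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
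\item A graded module $M$ is admissible if and only if $T_i^*M$ is.
\item $T_i^*Y^{(i)}_\bq\simeq Y^{(i)}_{\rho_i\bq}$.
\item $Y^{(i)}$ vanishes in the degrees $a\alpha_i$ and $a\alpha_i+\alpha_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fp$ be the subalgebra generated by $E_i$ and all the
$F_j,K_j^{\pm1},K_j'^{\pm1}$. The map $T_i$ identifies these subalgebras for
$\rho_i\bq$ and $\bq$. Given $\lambda$, let $n$ be the integer $m_{i0}$ of
$\bq^\lambda$. By \eqref{eq:sl2}, the vectors $E_i^av_\lambda$, $0\le a\le n$,
form a basis of a simple $\fp$-submodule $S(\lambda)$ of $L(\lambda)$. The last
of them is killed by $E_i$, and by the $T_i(F_j)$, $j\ne i$, for degree reasons.
Hence
\[
T_i^*L(\lambda)\simeq L(\lambda'),\qquad T_i^*S(\lambda)\simeq S(\lambda'),
\qquad \lambda'=s_i(\lambda+n\alpha_i).
\]
Since $(\rho_i\bq)^{\lambda'}=\rho_i(\bq^\lambda)$, we get (a).

Put $P(\lambda)=\fu_\bq\ot_\fp S(\lambda)
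=M(\lambda)/\toba_\bq E_i^{n+1}v_\lambda$, so that
$T_i^*P(\lambda)\simeq P(\lambda')$. In particular
\[
P(0)=\toba_\bq/\toba_\bq x_i,\qquad
P(\alpha_j)=\toba_\bq/\toba_\bq x_i^{m_{ij}+1}\quad(j\ne i),
\]
and $\lambda'=\lambda$ in these cases. As $(\adc x_i)^{m_{ij}+1}x_j=0$ in
$\toba_\bq$, right multiplication by $x_j$ gives a non-zero module map
$\varphi_j:P(\alpha_j)\to P(0)$. Such a graded map is unique up to a scalar,
because $P(0)$ is one-dimensional in degree $\alpha_j$. So $T_i^*$ takes the
kernel of
\[
\varphi=(\varphi_j):\bigoplus_{j\ne i}P(\alpha_j)\longrightarrow P(0)
\]
to the corresponding kernel for $\rho_i\bq$.

To prove (b) we show that $\ker\varphi\simeq Y^{(i)}$. By \eqref{eq:fox}, $Y$
consists of the families $(b_j)_{j\in\I}$ in $\toba_\bq$ with $\sum b_jx_j=0$.
Forgetting $b_i$ maps $Y$ onto $\ker\varphi$ and kills the elementary relations
at $i$. Conversely, suppose that $(b_j)$ maps to zero. Then
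$b_j\in\toba_\bq x_i^{m_{ij}+1}$ for $j\ne i$, which means $b_j=0$ if
$m_{ij}=N_i-1$. After subtracting left multiples of the $r_{ij}$, we may assume
that $b_j=0$ for all $j\ne i$. Now $b_ix_i=0$. Since $\toba_\bq$ is free over
$\ku[x_i]/(x_i^{N_i})$, we get $b_i\in\toba_\bq x_i^{N_i-1}$. So our element is a
left multiple of $[x_i^{N_i}]$.

Finally, (c) holds because $\varphi_k$ is injective on the simple $\fp$-module
$S(\alpha_k)$.
\end{proof}

\subsection{Serre relations of admissible degree}
Write $\beta_{ij}=(m_{ij}+1)\alpha_i+\alpha_j$. In this subsection, the letters
(a)--(g) refer to Lemma \ref{lem:facts}.

\begin{lemma}\label{lem:rank2}
Suppose that $\qti_{ij}=q_{ii}^{-m_{ij}}$ and that $\beta_{ij}$ is admissible.
Then either $q_{ii}=q_{jj}=-1$, or $q_{ii}=q_{jj}\in\G_3'$ and $m_{ij}=1$.
\end{lemma}

\begin{proof}
Put $q=q_{ii}$, $p=q_{jj}$, $m=m_{ij}$ and $N=N_i$. Consider the vertices $i,j,0$
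of $\bq^{\beta_{ij}}$. The label of $0$ is $p'=q^{m+1}p$, and
\[
\qti_{ij}=q^{-m},\qquad\qti_{i0}=q^{m+2},\qquad
e:=\qti_{j0}=p^2q^{-m(m+1)}.
\]
Exchanging $j$ and $0$ gives the same formulas with $(m,p)$ replaced by
$(m',p')$, where $m'=m_{i0}\equiv-m-2\pmod N$.

\emph{Case 1: $mm'=0$.} Let $m=0$, and allow $p=1$ for the moment. The diagram is
$\vx{q}\ed{q^2}\vx{qp}\ed{p^2}\vx{p}$. Suppose that $q^2\ne1\ne p^2$. The sum of
the three simple roots has label $(qp)^4$, so $qp\ne-1$ by (a) and (b). An end
whose label is inverse to its edge has order $3$, so the chain is of Cartan type
by (e). By (c) one edge is simple, which gives $qp\in\{q,p\}$, a contradiction.
Now \eqref{eq:twins} leaves only $q=-1$, $p=\pm1$, and $q\in\G_3'$, $p=1$. We
apply this to $(m,p)$ or to $(m',p')$. Since in fact $p\ne1$, we obtain
$q=p=-1$, or $q=p\in\G_3'$ with $m=1$.

\emph{Case 2: $mm'\ne0$ and $e\ne1$.} By (f), $e=q^{-2}$. So $q\ne-1$, and by
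symmetry we may assume that $p=-1$. Then $p'\ne-1$, since $q^{m+1}=1$ would give
$e=1$. By (f) again, $m=1$ and $p'e=1$. But then $p'e=-q^2q^{-2}=-1$.

\emph{Case 3: $mm'\ne0$ and $e=1$.} Here $p,p'\ne1$ by (b). If $q=-1$, then
$p^2=1$ and we are done. Otherwise (d) shows, up to symmetry, that either $m=1$,
or $m=2$ and $q^3=-1$. The second option gives $p^2=1$ and $p'=-p$, which is
impossible. So the diagram is
\[
\vx{\pm q}\ed{q^{-1}}\vx{q}\ed{q^3}\vx{\pm q^3},\qquad m'=N-3\ge1,
\]
with equal signs. It is of Cartan type: this is clear for the sign $+$, and
follows from (e) for the sign $-$. By (c), $N\in\{4,5\}$. If $N=5$, then $m'=2$
forces $m_{0i}=1$, that is $\pm q^6=1$, which is false. If $N=4$, one end and its
edge are both labelled $q^{-1}$. This gives a Cartan entry $-3$, contrary to (c).
\end{proof}

\begin{lemma}\label{lem:neutral}
Let $D$ be a connected finite diagram of rank $\theta$, and let $i\ne j$.
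\begin{enumerate}[leftmargin=*,label=\rm{(\arabic*)}]
\item Suppose that $q_{ii}=q_{jj}=-1$ and that $\alpha_i+\alpha_j$ is neutral.
Then $i,j$ are leaves at the same vertex, and $D$ is $\sA{1,2,3}$, $d_1$, $e_4$,
or of Cartan type $A_3$ or $D_\theta$ with $q=-1$.
\item Suppose that $q_{ii}=q_{jj}=\qti_{ij}^{\,-1}=\xi\in\G_3'$ and that
$2\alpha_i+\alpha_j$ is neutral. Then $D$ is $A_2$ or $d_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The vertices $i,j$ are not adjacent and have the same neighbours. By (g)
there is just one, say $k$. Let $s$ be its label, and $r,r^{-1}$ the two edges.
The folding $D'$ at $i,j$ is obtained by deleting $i,j$ and adding a copy $k'$ of
$k$, with $\qti_{kk'}=s^2$. By \eqref{eq:twins}, either $s=-1$ or $s\in\G_3'$. In
the second case $r=s^{\pm1}$ by (d). This settles $\theta=3$, and we continue by
induction.

Let $\theta\ge4$. Then $k$ has another neighbour $l$, which is unique by (g)
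applied to $D'$. Put $u=q_{ll}$ and $t=\qti_{kl}$. If $s\in\G_3'$, reflection at
the leaf $i$ or $j$ with edge $s$ gives a star with centre $-s^2$ and two edges
$s^{-1}$, contrary to (g). Hence
\begin{equation}\label{eq:centre}
s=-1\quad\text{whenever }\theta\ge4 .
\end{equation}
Reflection at $k$ creates the cycle $k,i,l,j$ unless $t=r^{\pm1}$. So we may
assume that $\qti_{jk}=t$ and $\qti_{ik}=t^{-1}$. The induction hypothesis
applies to the pair $k,k'$ in $\rho_{k'}D'$. Their common neighbour $l$ has label
$-ut$, and their edges are $t,t^{-1}$.

If $t=-1$, then $\rho_{k'}D'=D'$ is $A_3$ or $D_{\theta-1}$ at $-1$. Thus $D$ is
$D_\theta$ at $-1$.

If $t\ne-1$, then either $u=t^{-1}$, or $t\in\G_3'$ and $u\in\{-1,-t\}$.
Moreover, either $\theta=4$, or $\theta=5$ and $l$ carries a further leaf whose
label and edge lie in $\G_3'$. In $\rho_jD$ the vertex $k$ has label $t$, and its
edges to $i,j,l$ are $t^{-1},t^{-1},t$. If $u=-1$, then the pair $j,l$
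contradicts \eqref{eq:centre} in this star. So $u\ne-1$. The folding of $\rho_jD$
at $i,j$ is
\[
\vx{t}\ed{t}\vx{u}\ed{t}\vx{t^{-1}},
\]
with the further leaf attached to the middle vertex if $\theta=5$. It is of
Cartan type, and $m_{kl}=\ord t-1\ge2$. By (c) we get $\ord t=3$, $u=t^{-1}$ and
$\theta=4$. Thus $D=e_4$.

(2) Let $k\ne i,j$ be adjacent to $i$ or $j$, and put $t=\qti_{ik}$. Then
$\qti_{jk}=t^{-2}$ and $t\ne1$. Suppose that $t=-1$. Reflection at $i$ turns
$i,j,k$ into a triangle with labels $\xi,\xi,\xi q_{kk}$, so $\xi q_{kk}=-1$ by
(f). Then the root $\alpha_i+\alpha_k$ has label $1$, contrary to (b). Hence
$i,j,k$ form a triangle, and it is $d_3$ by (f). As this holds for every such
$k$, the vector $\alpha_j-\alpha_i$ is neutral.

If $\theta\ge3$, choose such a $k$, and reflect at $k$ and then at $i$. The new
simple roots at $i,j,k$ are $-\alpha_i-\alpha_k$, $\alpha_j+\alpha_k$ and
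$\alpha_i$. The first two have label $-1$ and neutral sum, and the third has
label $\xi$. By \eqref{eq:centre}, $\theta=3$.
\end{proof}

\begin{prop}\label{prop:serre}
Suppose that $m_{ij}<N_i-1$ or that $i$ is Cartan. If $\beta_{ij}$ is admissible,
then it is neutral, the pair $i,j$ is as in Lemma \ref{lem:neutral}, and none of
the vectors $\beta_{ij}+\alpha_k$ is admissible.
\end{prop}

\begin{proof}
Lemma \ref{lem:rank2} applies. Suppose first that $q_{ii}=q_{jj}=-1$ and
$m_{ij}=1$. Then $i$ is Cartan, so $2\alpha_i$ is neutral and the vertex $0$ of
$\bq^{\beta_{ij}}$ is a copy of $j$. After reflection at $0$, the pair $j,0$ is
as in Lemma \ref{lem:neutral}\,(1), with edges $-1$. So $\bq^{\beta_{ij}}$ is
$A_3$ or $D_{\theta+1}$ at $-1$, with $j,0$ leaves at the same vertex. Then $\bq$
is $A_\theta$ at $-1$, which we have excluded.

In the remaining cases $\beta_{ij}$ has label $1$. So it is neutral, and Lemma
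\ref{lem:neutral} applies. The diagram of $\bq^{\beta_{ij}+\alpha_k}$ is that of
$\bq$ with a copy of $k$ added. It is connected, and $\beta_{ij}$ is still
neutral in it. If it were finite, it would be on the same list in Lemma
\ref{lem:neutral} as $\bq$. But a member of either list arises from another by
copying a vertex only when $D_4$ arises from $A_3$ at $-1$, which is excluded.
\end{proof}

\subsection{The degrees of the admissible quotient}

\begin{lemma}\label{lem:elementary}
The image in $\oY$ of an elementary relation spans a submodule. It is non-zero if
and only if the degree of the relation is neutral.
\end{lemma}

\begin{proof}
\emph{Step 1: a non-zero image has neutral degree and is killed by all the $E_k$.}

The image is singular, so its degree is admissible. This degree is neutral: for
$r_{ij}$ by Proposition \ref{prop:serre}, and for $x_i^{N_i}$ because its label
is $1$. Applying $E_k$ therefore gives a singular vector again. So
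$E_k[r_{ij}]=0$ in $\oY$ by Proposition \ref{prop:serre}.

Suppose that $[x_i^{N_i}]\ne0$, so that $i$ is Cartan. We have $E_i[x_i^{N_i}]=0$
because $x_i^{N_i+1}\in\Jc V$. For $j\ne i$,
\[
(\adc x_i)^{N_i}x_j=x_i^{N_i}x_j-q_{ij}^{N_i}x_jx_i^{N_i},
\]
so $E_j[x_i^{N_i}]$ is proportional to $[(\adc x_i)^{N_i}x_j]$. If
$m_{ij}<N_i-1$, this is $E_i^{N_i-1-m_{ij}}[r_{ij}]=0$. If $m_{ij}=N_i-1$, it is
singular of non-neutral degree $\beta_{ij}$, so it is zero by Proposition
\ref{prop:serre}.

\emph{Step 2: an elementary relation $r$ of neutral degree $\gamma$ has non-zero
image.}

By Proposition \ref{prop:serre}, either $r=x_i^{N_i}$, or $r=r_{ij}$ with $i,j$
as in Lemma \ref{lem:neutral}. In each case $\Jc$ vanishes in all degrees smaller
than $\gamma$. So there is a functional $\psi$ on $Y$, supported in degree
$\gamma$, with $\psi([r])=1$ and $\psi(E_lY)=0$ for all $l$. If also
$\psi(F_kY)=0$ for all $k$, then $\psi$ is a module map onto the one-dimensional
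admissible module $L(\gamma)$, and we are done. Now $\psi F_k$ kills the
elementary relations, which are singular. It also kills $E_lY$, since
$K_k-K_k'$ vanishes in degree $\gamma$. So it suffices to know that the
elementary relations, at all vertices, generate $\Jc$ in the degrees
$\gamma+\alpha_k$.

Leave aside the Serre relations of $d_3$ for the moment. By Lemma
\ref{lem:reflection}\,(c), only two kinds of degrees remain.
\begin{itemize}[leftmargin=*]
\item The degree $\alpha_i+\alpha_j+\alpha_k$, where $\gamma=\alpha_i+\alpha_j$
and $k\ne i,j$. If $k$ is the neighbour of $i,j$, then both $T(V)/(r_{ij})$ and
$\toba_\bq$ have dimension $4$ in this degree. Otherwise the three letters
skew-commute modulo the elementary relations, and both dimensions are $1$.
\item The degree $1^22^2$ in type $A_2$. Modulo $r_{12},r_{21}$ it is spanned by
the words that avoid $x_1^2x_2$ and $x_1x_2^2$. There are three of these, and
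three PBW monomials of $\toba_\bq$.
\end{itemize}

For $d_3$ we use reflections. By Step 1 and Lemma \ref{lem:reflection}, if a
degree of $\oY_\bq$ is not the degree of an elementary relation at $i$, then
$s_i$ takes it to a degree of $\oY_{\rho_i\bq}$. We have just seen that $13$
occurs for $d_1$. Reflecting at $2,1,2$ in turn, we obtain $12^33$ for $d_1$,
then $1^22^33$ for $d_2$, and then $1^23$ for $d_3$. In this last degree $Y$ is
spanned by $[r_{13}]$, which is therefore non-zero in $\oY$. The case of $r_{31}$
is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Y}\,{\rm(b)}]
Let $\Gamma_\bq$ be the multiset of degrees of $\oY_\bq$, and let $\Gamma_\bq^i$
be the set of neutral degrees of elementary relations at $i$. By Lemma
\ref{lem:elementary}, the degrees of $\overline{Y^{(i)}}$ are
$\Gamma_\bq-\Gamma^i_\bq$. Lemma \ref{lem:reflection} gives
\begin{equation}\label{eq:recursion}
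s_i(\Gamma_\bq-\Gamma_\bq^i)=\Gamma_{\rho_i\bq}-\Gamma^i_{\rho_i\bq}.
\end{equation}
All these multisets lie in $\N_0^\I-\{0\}$, and the longest element of the Weyl
groupoid sends this set to its negative. So along a reduced expression of that
element every member of $\Gamma_\bq$ is removed at some step, and hence is
neutral. For the same reason \eqref{eq:recursion} has only one solution supported
in $\N_0^\I-\{0\}$: the difference of two solutions is invariant under all
reflections, so it vanishes.

It remains to check that the degrees in the statement solve
\eqref{eq:recursion}. The $N_\alpha\alpha$ account for the relations $x_i^{N_i}$,
because $s_i$ maps $\fO_+^\bq-\{\alpha_i\}$ onto
$\fO_+^{\rho_i\bq}-\{\alpha_i\}$. By Proposition \ref{prop:serre}, neutral Serre
degrees occur only for diagrams in Table \ref{tab}, and they belong to
$\Sigma_\bq$. Remove those at $i$ from $\Sigma_\bq$, and apply $s_i$, which
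replaces the coordinate $b_i$ by $\sum_{j\ne i}m_{ij}b_j-b_i$.

At a Cartan vertex the remaining degrees are fixed, with two exceptions. For
$d_1$, $s_2$ exchanges $13$ and $12^33$. For $D_\theta$ and $k\le\theta-2$, $s_k$
exchanges $2\varepsilon_k$ and $2\varepsilon_{k+1}$; in $D_4$ the same holds
after permuting the leaves. At the other vertices we have the reflections
\[
\sA{1,2,3}\overset{2}{\leftrightarrow}\sA{2},\qquad
d_4\overset{3}{\leftrightarrow}d_1\overset{1}{\leftrightarrow}d_2
\overset{2}{\leftrightarrow}d_3,\qquad
e_1\overset{4}{\leftrightarrow}e_2\overset{3}{\leftrightarrow}e_3
\overset{2}{\leftrightarrow}e_4,
\]
and the mirror image of the middle sequence. Along each of them the formula for
$s_i$ matches the remaining degrees in Table \ref{tab}. The only reflections left
are those at the leaves labelled $-1$ of $\sA{1,2,3}$ and $e_4$. They remove the
single element of $\Sigma_\bq$ and lead to a diagram outside the table, as
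required.
\end{proof}

\section{Eminent pre-Nichols algebras and the exceptional cases}
\label{sec:eminent}

Let $R$ be a pre-Nichols algebra with finite $\GK$. By Theorem \ref{thm:Y} and
\eqref{eq:free}, the algebra $Z_R$ is generated by elements of neutral degree. So
it is concentrated in neutral degrees. We now use this to build $\htoba_\bq$ for
all diagrams at once.

\subsection{The construction}
Consider the $\Z^\I$-graded Hopf ideals of $T(V)$ contained in $\Jc$ that map to
zero in $\oY$ and in every pre-Nichols algebra of finite $\GK$. Their sum
$\widehat I$ is the largest such ideal. Put $\htoba_\bq=T(V)/\widehat I$ and
$Z=Z_{\htoba_\bq}$.

\begin{prop}\label{prop:eminent}
The algebra $\htoba_\bq$ is eminent. Its subalgebra $Z$ is a braided central Hopf
subalgebra, and is a $q$-polynomial algebra on homogeneous elements that lift a
basis of $\oY$.
\end{prop}

\begin{proof}
Write $\varrho=(\id\ot\pi)\Delta$ and $\delta=(\pi\ot\id)\Delta$.
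Coassociativity gives
\begin{equation}\label{eq:coass}
(\varrho\ot\id)\Delta=(\id\ot\delta)\Delta .
\end{equation}

\emph{Step 1: $Z$ is concentrated in neutral degrees.}

Otherwise, let $0\ne y\in Z$ be homogeneous of non-neutral degree and of least
height. Write $\Delta(y)=y\ot1+1\ot y+\sum_at_a\ot z_a$, with $t_a,z_a$
homogeneous of positive height and the $z_a\in Z$ linearly independent. By
minimality the $z_a$ have neutral degree. The elements $\partial_k^L(z_a)\in Z$
then have non-neutral degree, so they vanish, and $\delta(z_a)=1\ot z_a$.
Applying \eqref{eq:coass} to $y$ yields
\[
\varrho(t_a)=t_a\ot1+1\ot\pi(t_a).
\]
In particular $\pi(t_a)$ is primitive in $\toba_\bq$. If $t_a$ has height at
least two, then $\pi(t_a)=0$ and $t_a\in Z$. Its degree is not neutral, so
$t_a=0$. Therefore
\[
\Delta(y)=y\ot1+1\ot y+\sum_kx_k\ot w_k,\qquad w_k\in Z^+,
\]
and the $w_k$ are primitive by coassociativity.

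Because of its degree, $y$ maps to zero in $\oY$ and in every $R$ of finite
$\GK$. The same is then true of $w_k=\partial^L_k(y)$; for $\oY$ use
\eqref{eq:F}. A homogeneous primitive element generates a Hopf ideal, so $w_k=0$
by the maximality of $\widehat I$. Now $y$ is primitive, and $y=0$ for the same
reason. This is a contradiction.

\emph{Step 2: $Z$ is a central $q$-polynomial Hopf subalgebra.}

The operators $\adc x_k$ and $\partial_k^L$ preserve $Z$ and shift degrees by a
non-neutral vector, so they vanish on $Z$. Thus $Z$ is braided central and
$\delta$ is trivial on it. By \eqref{eq:coass}, $\Delta(Z)\subseteq Z\ot Z$.

On the lattice of neutral vectors $\bq$ is alternating, so it has the form
$\sigma(\alpha,\beta)\sigma(\beta,\alpha)^{-1}$ for a bicharacter $\sigma$. Hence
$Z$ is a twist of an ordinary commutative connected graded Hopf algebra. In
characteristic zero such a Hopf algebra is a polynomial algebra on any
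homogeneous lift of a basis of its indecomposables (Leray's theorem,
\cite[\S7]{MM}). By \eqref{eq:free}, $Z$ is a $q$-polynomial algebra on a lift of
a basis of $Y_{\htoba_\bq}$.

\emph{Step 3: $\htoba_\bq$ is eminent and $Y_{\htoba_\bq}=\oY$.}

As $\dim Y<\infty$, there are finitely many variables, so
$\GK\htoba_\bq<\infty$ by \eqref{eq:free}. Thus $\htoba_\bq$ is eminent by the
definition of $\widehat I$. That definition also makes $\oY$ a quotient of
$Y_{\htoba_\bq}$, and Theorem \ref{thm:Y}\,(a) gives the converse.
\end{proof}

\subsection{Comparison with the distinguished pre-Nichols algebra}
Let $z_\gamma$, $\gamma\in\Sigma_\bq$, be the corresponding variables of $Z$, and
let $\mathcal Z$ be the subalgebra that they generate.

\begin{prop}\label{prop:distinguished}
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item The quotient $\htoba_\bq/\langle z_\gamma:\gamma\in\Sigma_\bq\rangle$ is
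the unique $\Z^\I$-graded pre-Nichols algebra with Hilbert series
\eqref{eq:hilbert}. That is, it equals $\wtoba_\bq$.
\item If the diagram is neither $d_1$ nor $D_\theta$ at $-1$, then the $z_\gamma$
are primitive, and
$\mathcal Z\hookrightarrow\htoba_\bq\twoheadrightarrow\wtoba_\bq$ is a braided
central extension.
\end{enumerate}
\end{prop}

\begin{proof}
A pre-Nichols algebra $R$ with Hilbert series \eqref{eq:hilbert} has finite
$\GK$, so it is a quotient of $\htoba_\bq$. If $\Sigma_\bq=\emptyset$, the two
Hilbert series agree and we are done. Otherwise put $N=2$ in type $D_\theta$,
$N=\ord q$ in the two super types, and $N=3$ in the other rows of Table
\ref{tab}. All the degrees $N_\alpha\alpha$ lie in $N\Z^\I$, and no element of
$\Sigma_\bq$ does.

(a) It follows that the $z_\gamma$ generate the same ideal as the components of
$Z$ of degree outside $N\Z^\I$. This is a Hopf ideal, because
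$\Delta(Z)\subseteq Z\ot Z$ and $N\Z^\I$ is a subgroup. The quotient has Hilbert
series \eqref{eq:hilbert}, as $\htoba_\bq$ is free over $Z$. For $R$ as above,
$Z_R$ is concentrated in $N\Z^\I$ by \eqref{eq:free}. So the $z_\gamma$ vanish in
$R$, and uniqueness follows.

(b) A term of $\Delta(z_\gamma)$ in $Z^+\ot Z^+$ would have a factor of degree
outside $N\Z^\I$. That factor would involve some $z_{\gamma'}$ with
$\gamma'<\gamma$. But the elements of $\Sigma_\bq$ are pairwise incomparable for
these diagrams. So the $z_\gamma$ are primitive, and $\mathcal Z$ is a central
Hopf subalgebra. By (a) and \S\ref{subsec:pre}, it is the subalgebra of
coinvariants of $\htoba_\bq\to\wtoba_\bq$.
\end{proof}

\begin{remark}\label{rem:check}
The vanishing of the Serre relations is derived in
\cite[Lemma 3.3 (a), (b)]{ACS2} under hypotheses that fail when the degree is
neutral. This happens for $d_1$, $d_3$ and $e_4$.

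For $d_1$ and $e_4$ the failure can be seen directly by specialization. Consider
the following diagrams over $\ku(t)$, of types $\mathbf G(3)$ and $\mathbf F(4)$:
\[
\vx{-1}\ed{t^{-1}}\vx{t}\ed{t^{-2}}\vx{-1},\ \ \qti_{13}=t^3;\qquad\quad
\vx{-1}\ed{t^2}\vx{-1}\ed{t^{-2}}\vx{t^2}\quad\vx{-1},\ \ \qti_{24}=t,\
\qti_{14}=t^{-3}.
\]
Their Nichols algebras have finite $\GK$, equal to $7$ for the first. Take the
subalgebra generated by the $x_i$ over the local ring of $\ku[t]$ at $\xi$. It is
free in each degree. Setting $t=\xi$ therefore gives a pre-Nichols algebra of
$d_1$, respectively $e_4$, with the same Hilbert series. It has dimension $2$ in
degree $13$, respectively $14$, so $(\adc x_1)x_3\ne0$, respectively
$(\adc x_1)x_4\ne0$. Hence neither the algebra of $\GK$ six in
\cite[\S4.2]{ACS2} nor the distinguished pre-Nichols algebra of $e_4$ is eminent.
\end{remark}

\begin{remark}
The $E_k$ act by zero on $\oY$, so each $\gamma\in\Sigma_\bq$ is the degree of a
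minimal relation of both $\toba_\bq$ and $\wtoba_\bq$. The presentation of
$\wtoba_\bq$ displayed for $d_1$ in \cite[\S4.2]{ACS2} has no relation of degree
$1^22^33^2$, so it needs to be supplemented. This is why we identify $\wtoba_\bq$
by its Hilbert series and not by a list of relations.
\end{remark}

\begin{thebibliography}{ACS2}

\bibitem[AA]{AA} N. Andruskiewitsch and I. Angiono, \emph{On finite dimensional
Nichols algebras of diagonal type}, Bull. Math. Sci. \textbf{7} (2017).

\bibitem[A+]{A+} N. Andruskiewitsch, I. Angiono, A. Garc\'ia Iglesias,
A. Masuoka and C. Vay, \emph{Lifting via cocycle deformation}, J. Pure Appl.
Algebra \textbf{218} (2014).

\bibitem[AAH]{AAH} N. Andruskiewitsch, I. Angiono and I. Heckenberger, \emph{On
finite GK-dimensional Nichols algebras over abelian groups}, Mem. Amer. Math.
Soc. \textbf{271} (2021).

\bibitem[AHV]{AHV} N. Andruskiewitsch, I. Heckenberger and L. Vendramin,
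\emph{On Noetherian pointed Hopf algebras}, arXiv:2608.15856.

\bibitem[ASa]{ASa} N. Andruskiewitsch and G. Sanmarco, \emph{Finite
GK-dimensional pre-Nichols algebras of quantum linear spaces and of Cartan type},
arXiv:2002.11087.

\bibitem[AS]{AS} N. Andruskiewitsch and H.-J. Schneider, \emph{Finite quantum
groups and Cartan matrices}, Adv. Math. \textbf{154} (2000).

\bibitem[An1]{An1} I. Angiono, \emph{On Nichols algebras of diagonal type},
J. Reine Angew. Math. \textbf{683} (2013).

\bibitem[An2]{An2} I. Angiono, \emph{Distinguished pre-Nichols algebras},
Transform. Groups \textbf{21} (2016).

\bibitem[AC]{AC} I. Angiono and E. Campagnolo, \emph{Posets of finite
GK-dimensional graded pre-Nichols algebras of diagonal type}, arXiv:2403.18465.

\bibitem[ACS1]{ACS1} I. Angiono, E. Campagnolo and G. Sanmarco, \emph{Finite
GK-dimensional pre-Nichols algebras of super and standard type},
arXiv:2009.04863.

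\bibitem[ACS2]{ACS2} I. Angiono, E. Campagnolo and G. Sanmarco, \emph{Finite
GK-dimensional pre-Nichols algebras of (super)modular and unidentified type},
arXiv:2110.11217.

\bibitem[AG]{AG} I. Angiono and A. Garc\'ia Iglesias, \emph{Finite
GK-dimensional Nichols algebras of diagonal type and finite root systems},
arXiv:2212.08169.

\bibitem[F]{Fox} R. H. Fox, \emph{Free differential calculus I}, Ann. of Math.
\textbf{57} (1953).

\bibitem[H1]{H1} I. Heckenberger, \emph{The Weyl groupoid of a Nichols algebra
of diagonal type}, Invent. Math. \textbf{164} (2006).

\bibitem[H2]{H2} I. Heckenberger, \emph{Classification of arithmetic root
systems}, Adv. Math. \textbf{220} (2009). Statements are numbered as in
arXiv:math/0605795.

\bibitem[H3]{H3} I. Heckenberger, \emph{Lusztig isomorphisms for Drinfel'd
doubles of bosonizations of Nichols algebras of diagonal type}, J. Algebra
\textbf{323} (2010).

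\bibitem[HS]{HS} I. Heckenberger and H.-J. Schneider, \emph{Hopf algebras and
root systems}, Math. Surveys Monogr. \textbf{247}, Amer. Math. Soc., 2020.

\bibitem[MM]{MM} J. Milnor and J. Moore, \emph{On the structure of Hopf
algebras}, Ann. of Math. \textbf{81} (1965).

\bibitem[P]{Conj} \emph{On the Andruskiewitsch--Schneider conjecture}, preprint,
arXiv:2612.22198.

\end{thebibliography}

\end{document}
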